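\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\ideals}{\mathfrak{Id}}
\newcommand{\orbit}{\mathcal O}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\hf}{\tfrac12}
\newcommand{\wall}{\,\vert}

\title{A finite set of moves for ad-nilpotent ideals in the classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fenn and Sommers proved that in type $A$ two ad-nilpotent ideals with the same associated nilpotent orbit are joined by a sequence of basic moves. We extend this to all classical types by adding two explicit moves in each of the series $B$, $C$ and $D$. We also show that $O(n^2)$ moves suffice in rank $n$. The result is sharp in three ways: neither additional move can be dropped, the parabolic subgroups involved cannot be replaced by ones of smaller semisimple rank, and the order $n^2$ cannot be lowered. In particular, parabolic subgroups of semisimple rank two suffice in types $B$ and $C$, while rank four is necessary and sufficient in type $D_n$ for $n\ge 6$. We give two applications, one to computing the Jordan type of an ideal and one to the subspaces studied by De Concini, Lusztig and Procesi.
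\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple algebraic group of rank $n$ over $\C$, with Lie algebra $\g$. Choose a Borel subgroup $B$ and a maximal torus $T\subset B$, and write $W$ for the Weyl group. An \emph{ad-nilpotent ideal}, or \emph{ideal} for short, is a $B$-stable subspace of the nilradical of the Lie algebra of $B$. The ideals form a finite set $\ideals$. For $I\in\ideals$, exactly one nilpotent orbit $\orbit_I$ meets $I$ densely. Every nilpotent orbit occurs in this way, since it is associated to the ideal $\g_{\ge2}$ of its Jacobson--Morozov grading.

Gerstenhaber \cite{Ge} and Mizuno \cite{Mi} used ideals to determine the closure order on nilpotent orbits, and Sommers \cite{So} related that order to the inclusion of ideals in all types. One would therefore like to generate the fibers of $I\mapsto\orbit_I$ by a few operations on roots. The simplest such operation is the \emph{basic move}, which omits one root from an ideal stable under a minimal parabolic subgroup. Fenn and Sommers \cite{FS} proved that it is transitive on each fiber in type $A$. Fang \cite[\S3]{Fa} had observed that minimal parabolic subgroups are enough in $G_2$, but not in $B_3$. According to \cite[\S1]{FS}, Fenn \cite{Fe} conjectured that transitivity holds in all types once further operations are allowed; this was verified by computer in the exceptional types and left open in types $B$, $C$ and $D$.

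Our main result (Theorem \ref{thmA}) is a transitivity theorem for these three series. In each of them the basic move needs just two companions, independently of $n$. The theorem also bounds the number of moves by $O(n^2)$, which strengthens the result of \cite{FS} in type $A$ itself. Theorem \ref{thmB} shows that the list of moves, their rank, and the order of the bound are best possible. Two applications are given in Section \ref{applications}.

We know the conjecture of \cite{Fe} only through its description in \cite{FS}. We do not claim that our list is the one proposed there, and individual moves from it may well appear in \cite{Mi}, \cite{So} or \cite{Fe}. The exceptional types are not treated here.

The proof represents an ideal by a point of its Shi region \cite{Sh} and lowers the coordinates of that point until a normal form is reached. Wall crossings are handled by a calculus of words. Its type $A$ part is familiar: the relations are Knuth relations, in the form in which they hold in Reineke's monoid of generic extensions \cite{Re}, and the segments are those of Zelevinsky \cite{Ze}. Sliding strings of coordinates is a standard device in the study of unitary representations; see \cite{Ba}. The counting argument that ends the proof is taken from \cite{FS}.

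\section{The moves}

Let $\Phi\supset\Phi^+\supset\Pi$ be the roots, positive roots and simple roots. We identify an ideal with its set of roots, which is an upper order ideal in $\Phi^+$. For $\Sigma\subset\Pi$, let $P_\Sigma\supset B$ be the corresponding parabolic subgroup.

A \emph{move of rank $r$} is a pair of ideals $J\subsetneq I$ such that $P_\Sigma.J=I$ for some $\Sigma$ with $|\Sigma|=r$. In this case $G.J=G.I$, so $\orbit_J=\orbit_I$. Moves may be traversed in either direction. We single out six kinds. For simple roots $\gamma_1,\dots,\gamma_r$, the \emph{weight} of a root $\beta$ is the tuple $(\langle\beta,\gamma_i^\vee\rangle)_{i=1}^r$.

\begin{defn}\label{moves}
Let $J\subset I$ be ideals, and suppose that $I$ is stable under the reflections in the distinct simple roots $\gamma_1,\dots,\gamma_r$. The pair is given one of the following names if the diagram of the $\gamma_i$ and the weights of the roots in $I\setminus J$ are as shown. A factor $A_2$ refers to $\gamma_1,\gamma_2$.
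\[
\begin{array}{l|l|l}
\text{name}&\text{diagram}&\text{weights of the omitted roots}\\ \hline
\text{basic move}&A_1&(-1)\\
B_2\text{-move}&A_1&(-2)\\
B_3\text{-move}&2A_1&(-1,-2),\ (-1,0)\\
C_4\text{-move}&A_2&(-1,0),\ (-1,0),\ (0,-2)\\
D_4\text{-move}&2A_1&(-1,-1),\ (-1,-1)\\
D_6\text{-move}&A_2+2A_1&(-1,0,0,0),\ (-1,1,-1,-1),\ (0,-1,-1,-1),\\
&&(0,-1,1,-1),\ (0,-1,-1,1)
\end{array}
\]
\end{defn}

The first row is the basic move of \cite{FS}. The first two rows are cases of the operation in \cite{GS} and \cite[Proposition 3.1]{Fa}.

\begin{lem}\label{chern}
In each case of Definition \ref{moves} we have $P.J=I$ for $P=P_{\{\gamma_1,\dots,\gamma_r\}}$.
\end{lem}

\begin{proof}
The ideal $I$ is $P$-stable. An element $X\in I$ gives a section $pB\mapsto p^{-1}.X+J$ of the bundle $P\times^B(I/J)$ on $P/B$, and $X\in P.J$ if this section has a zero. So it is enough to show that the top Chern class is nonzero. Up to sign, this class is the product of the weights in $H^*(P/B)$.

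Let $\omega_i$ be the classes of the fundamental weights. On a factor $A_1$ the class $\omega_i$ is that of a point, and on a factor $A_2$ so is $\omega_1^2\omega_2=\omega_1\omega_2^2$. The first five products are $\omega_1$, $2\omega_1$, $2\omega_1\omega_2$, $2\omega_1^2\omega_2$ and $2\omega_1\omega_2$. The last is
\[
\omega_1(\omega_1-\omega_2+\omega_3+\omega_4)(\omega_2+\omega_3+\omega_4)(\omega_2^2+2\omega_3\omega_4)=2\omega_1^2\omega_2\omega_3\omega_4 .\qedhere
\]
\end{proof}

Here are the main results.

\begin{thm}\label{thmA}
Let $G$ be classical of rank $n$, and let $I,J\in\ideals$. Then $\orbit_I=\orbit_J$ if and only if $I$ and $J$ are joined by a sequence of the following moves:
\begin{itemize}
\item in type $A_n$, basic moves;
\item in type $B_n$, basic moves, $B_2$-moves and $B_3$-moves;
\item in type $C_n$, basic moves, $B_2$-moves and $C_4$-moves;
\item in type $D_n$, basic moves, $D_4$-moves and $D_6$-moves.
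\end{itemize}
The sequence can be chosen of length $O(n^2)$, and of length at most $2n(n+1)$ in type $A_n$.
\end{thm}

All implied constants in the paper are absolute.

\begin{thm}\label{thmB}
\begin{enumerate}
\item The least $r$ such that the moves of rank at most $r$ are transitive on every fiber of $I\mapsto\orbit_I$ is
\[
2\ \text{ in types } B_n\ (n\ge3),\ C_n\ (n\ge4),\ D_4,\ D_5,\qquad\text{and}\qquad 4\ \text{ in type } D_n\ (n\ge6).
\]
In the other classical types, moves of rank one suffice.
\item For each of the series $B$, $C$, $D$, Theorem \ref{thmA} becomes false if either additional move is dropped.
\item Let $p=\lfloor n/2\rfloor$. In each classical type there are two ideals with the same orbit for which the sequence in Theorem \ref{thmA} must have length at least $p(p-1)/10$.
\end{enumerate}
\end{thm}

Part (1) concerns all moves of a given rank, not only those in Definition \ref{moves}.

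\section{Preliminaries}

From now on $G$ is classical. Put $m=n+1$ in type $A_n$ and $m=n$ otherwise. The positive roots are the usual linear forms on $\R^m$, taken from $e_i\pm e_j$ ($i<j$), $e_i$ and $2e_i$ according to the type. In type $D$, let $\sigma$ be the diagram automorphism that changes the sign of the last coordinate.

For $u\in\R^m$ set
\begin{align*}
\Phi_u^+&=\{\beta\in\Phi \mid \beta(u)>0,\text{ or }\beta(u)=0\text{ and }\beta\in\Phi^+\},\\
\mathcal S_u&=\{\beta\in\Phi \mid \beta(u)>1,\text{ or }\beta(u)=1\text{ and }\beta\in\Phi^+\}.
\end{align*}
These are the roots that exceed $0$, respectively $1$, at $u+\epsilon y$, where $y=(m,\dots,2,1)$ and $\epsilon>0$ is small. So there is a unique $w\in W$ with $w\Phi_u^+=\Phi^+$, and $I(u):=w\mathcal S_u$ is an ideal. On the set of points where no root takes the value $0$ or $1$, the map $u\mapsto I(u)$ is $W$-invariant. The definitions also give
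\begin{equation}\label{perturb}
I(u+\delta\omega)=I(u)\qquad\text{for $\omega$ dominant and $\delta\ge0$ small.}
\end{equation}

By a theorem of Shi \cite{Sh}, for every ideal $I$ the open set
\[
\{x\in\R^m \mid \beta(x)>1\text{ for }\beta\in I,\quad 0<\beta(x)<1\text{ for }\beta\in\Phi^+\setminus I\}
\]
is nonempty. We may translate $x$ by a multiple of $(1,\dots,1)$ in type $A$. Hence, after replacing $I$ by $\sigma I$ if necessary in type $D$, we can write
\begin{equation}\label{generic}
I=I(x),\qquad\text{with all $x_i>0$ and $1,x_1,\dots,x_m$ linearly independent over $\mathbf Q$.}
\end{equation}

We view a point of $\R^m$ as a \emph{word} whose letters are its coordinates, and write $\bar a=-a$. Put $c=1$ in types $B$ and $D$, and $c=\hf$ in type $C$. The relations below may be applied to any block of consecutive letters, except that a vertical bar marks the right end of the whole word. The \emph{free relations} are
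\[
ab\approx ba\quad(a-b\ne\pm1),\qquad\qquad a\wall\approx\bar a\wall\quad(\text{in type $D$, and in types $B$, $C$ if $a\neq\pm c$}).
\]
The remaining relations are
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lrcll}
\text{(R1)}&(a+1)\,a\,a&\sim&a\,(a+1)\,a&\text{all types}\\
\text{(R2)}&(a+1)\,(a+1)\,a&\sim&(a+1)\,a\,(a+1)&\text{all types}\\
\text{(R3)}&1\,0\wall&\sim&0\,1\wall&\text{types $B$, $C$}\\
\text{(R4)}&c\,c\wall&\sim&c\,\bar c\wall&\text{types $B$, $C$}\\
\text{(R5)}&1\,1\,0\wall&\sim&1\,0\,\bar1\wall&\text{type $B$}\\
\text{(R6)}&(c+1)\,c\,c\,c\wall&\sim&c\,\bar c\,(c+1)\,c\wall&\text{type $C$}\\
\text{(R7)}&1\,1\,0\,0\wall&\sim&0\,1\,1\,0\wall&\text{type $D$}\\
\text{(R8)}&2\,1\,1\,1\,0\,0\wall&\sim&1\,0\,\bar1\,2\,1\,0\wall&\text{type $D$.}
\end{array}
\]
We write $u\sim v$ if a chain of relations leads from $u$ to $v$. The \emph{cost} of the chain is the number of uses of (R1)--(R8).

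\begin{lem}\label{dictionary}
If $u\sim v$ at cost $k$, then $I(u)$ is joined to $I(v)$, or in type $D$ possibly to $\sigma I(v)$, by $k$ of the moves listed in Theorem \ref{thmA}.
\end{lem}

\begin{proof}
In type $D$ we have $I(\sigma u)=\sigma I(u)$, and $\sigma$ carries moves to moves of the same kind. Every other free relation has the form $u\approx s_\alpha u$ with $\alpha\in\Pi$ and $\alpha(u)\ne\pm1$. We may assume $\alpha(u)\neq0$. Only $\pm\alpha$ have different signs on $y$ and $s_\alpha y$, so $I(s_\alpha u)=I(u+\epsilon s_\alpha y)=I(u)$.

Now let $u$ and $v$ be words containing the left and right sides of one of (R1)--(R8), and equal elsewhere. Let $\Psi$ be the standard parabolic subsystem on the displayed positions, taken of type $A_2$ for (R1) and (R2). Then $v=z^{-1}u$ for some $z\in W(\Psi)$, and $I(v)=I(u+\epsilon zy)$. Number the displayed positions from $1$. The table specifies $z$ by the entries of $zy$ in these positions, up to an additive constant in the first two rows. It also lists the simple roots $\gamma_i$ of $\Psi$ that vanish on $u$, and the set $\Delta=\{\beta\in\Psi\mid\beta(u)=1,\ \beta(zy)<0\}$.
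\[
\begin{array}{l|l|l|l|l}
&zy&\gamma_1,\gamma_2,\dots&\Delta&\text{move}\\ \hline
\text{(R1)}&(2,3,1)&e_2-e_3&e_1-e_2&\text{basic}\\
\text{(R2)}&(3,1,2)&e_1-e_2&e_2-e_3&\text{basic}\\
\text{(R3)},B&(1,2)&e_2&e_1-e_2&B_2\\
\text{(R3)},C&(1,2)&2e_2&e_1-e_2&\text{basic}\\
\text{(R4)},B&(2,\bar1)&e_1-e_2&e_2&\text{basic}\\
\text{(R4)},C&(2,\bar1)&e_1-e_2&2e_2&B_2\\
\text{(R5)}&(3,\bar1,2)&e_1-e_2,\ e_3&e_2-e_3,\ e_2&B_3\\
\text{(R6)}&(2,4,1,\bar3)&e_2-e_3,\ e_3-e_4&e_1-e_2,\ e_3+e_4,\ 2e_4&C_4\\
\text{(R7)}&(3,2,4,1)&e_3-e_4,\ e_3+e_4&e_1-e_3,\ e_2-e_3&D_4\\
\text{(R8)}&(3,6,2,\bar4,5,\bar1)&e_2-e_3,\ e_3-e_4,&e_1-e_2,\ e_3-e_5,\ e_4-e_5,&D_6\\
&&e_5-e_6,\ e_5+e_6&e_4-e_6,\ e_4+e_6&
\end{array}
\]
A root outside $\Psi$ has the same sign on $y$ and $zy$. So does a root of $\Psi$ that vanishes on $u$, because $\gamma_i(zy)>0$. Hence $u+\epsilon y$ and $u+\epsilon zy$ lie in the same Weyl chamber. Since $u$ is dominant for $\Psi$, the roots exceeding $1$ at the second point form the set $\mathcal S_u\setminus\Delta$, and $\Delta\subset\mathcal S_u$.

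The reflection in $\gamma_i$ fixes $u$ and preserves $\Phi^+\setminus\{\gamma_i\}$. It therefore preserves $\mathcal S_u$ and $\Phi_u^+\setminus\{\gamma_i\}$; in particular $\gamma_i$ is simple for $\Phi_u^+$. The weights of the roots in $\Delta$ are those required by Definition \ref{moves}.
\end{proof}

For $b-a\in\Z$, the \emph{segment} $[a,b]$ is the decreasing word $b\,(b-1)\cdots a$. It is empty if $b<a$. Its \emph{top} is $b$, its \emph{center} is $(a+b)/2$, and its \emph{mirror} is $[a,b]^*=[-b,-a]$. Two segments are \emph{nested} if all letters of one occur in the other.

\begin{lem}\label{commute}
A letter $j\notin\{a-1,b+1\}$ commutes with $[a,b]$. The cost is at most $2$, and is $0$ if $j$ does not occur in $[a,b]$. Nested segments commute at a cost of at most twice the shorter length.
\end{lem}

\begin{proof}
If $j$ does not occur, only free relations are needed. If it does, we also use $j\,(j+1)\,j\sim(j+1)\,j\,j$ when $j<b$, and $j\,j\,(j-1)\sim j\,(j-1)\,j$ when $j>a$. The last statement follows letter by letter.
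\end{proof}

In particular, it costs $O(n)$ to carry a segment past any number of segments that are nested with it.

\section{Proof of Theorem \ref{thmA}}

One direction is Lemma \ref{chern}. For the other, we join every ideal to a member of a set of normal forms, with no more members than there are nilpotent orbits. Moves preserve the orbit and every orbit occurs, so each orbit then belongs to exactly one normal form. Two ideals with the same orbit are thus joined through their common normal form.

\subsection{Type $A$}\label{typeA}

The normal forms are the ideals of the words $[0,k_1][0,k_2]\cdots$ with $k_1\ge k_2\ge\dots\ge0$. These words are indexed by the partitions of $m$.

Take $x$ as in \eqref{generic}. At time $t\ge0$ our word consists of some of the letters $x_i-t$, called moving, followed by a fixed word $N$ of the above shape. At first $N$ is empty. The ideal does not change as long as no moving letter is an integer. By \eqref{perturb}, it is still unchanged at the moment when one of them, necessarily only one, reaches an integer $j\ge0$.

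At that moment carry $j$ to the right through $N$, using Lemma \ref{commute}. If it meets a factor $[0,j-1]$, where $j>0$, it joins the first such factor to form $[0,j]$. If $j=0$, it reaches the end and becomes a new factor. Otherwise it reaches the end and remains a moving letter. Now put all moving letters at the end by free relations, lower them slightly using \eqref{perturb}, return them to the front by free relations, and continue.

Eventually all letters belong to $N$. A cost, of at most $2$, arises only when a moving letter passes an equal letter of $N$, and this happens at most once for each pair of letters. The total is at most $m(m-1)=n(n+1)$. This proves the theorem in type $A$.

\subsection{An exchange lemma}

For the rest of the section the type is $B$, $C$ or $D$, and $o=0$, $-\hf$ or $-1$ respectively. For $k,l\in o+\Z_{\ge0}$ put
\[
H_k=[c,k],\qquad E_k=[o+1,k],\qquad M(k,l)=[-\min(k,l),\,\max(k,l)].
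\]
Thus $E_k=H_k$, except that $E_k=H_k0$ in type $D$ when $k\ge0$. The $H_k$ are nested, so they commute.

\begin{lem}\label{exchange}
Let all indices below lie in $o+\Z_{\ge0}$, with at most one equal to $-1$. At cost $O(n)$ one can
\begin{enumerate}
\item permute $k,l,d$ in $M(k,l)E_d\wall$;
\item permute $k_1,k_2,k_3$ in $M(k_1,k_2)M(k_3,l)E_d\wall$, provided that $d\le l\le k_1,k_2,k_3$.
\end{enumerate}
\end{lem}

\begin{proof}
We first note that in type $D$
\begin{equation}\label{zero}
0\,H_lH_k\,0\wall\ \sim\ H_lH_k\,0\,0\wall .
\end{equation}
If one of $H_l,H_k$ is empty, this follows from Lemma \ref{commute}. Otherwise $H_lH_k\sim[2,l][2,k]\,1\,1$, and we apply (R7).

For (1) it suffices to prove
\begin{equation}\label{split}
M(k,l)E_d\wall\ \sim\ H_lH_kH_d\,0^z\wall,
\end{equation}
where $z=1$ in type $B$, $z=0$ in type $C$, and in type $D$ we take $z=1$ if some index is $-1$ and $z=2$ if not. Assume $k\ge l$. If $l<0$, then $M(k,l)=H_k$ and there is nothing to prove. If $l=0$, then $M(k,l)=H_k0$. This zero passes $E_d$ by (R3) in type $B$ and by Lemma \ref{commute} in type $D$.

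So let $l\ge c$. If $d\le k$, first move $E_d$ to the left of $[-l,k]$, in which it is nested. If $d>k$, leave it in place. Now treat $j=l,l-1,\dots,c+1$ in turn: carry the last letter of $[-j,k]$ freely to the end, change its sign freely, and carry $j$ back to the left of $[1-j,k]$. The return trip costs at most $4$, since $j$ occurs in each segment that it passes. This replaces $[-l,k]$ by $[c+1,l][-c,k]$.

Suppose $d\le k$. The word now ends in $[-c,c]$. Apply (R5) in type $B$, (R4) in type $C$, and $1\,0\,\bar1\wall\approx1\,0\,1\wall\sim1\,1\,0\wall$ in type $D$. We get $E_d[c+1,l]H_k\,c\,0\sim E_dH_lH_k0$, with the last zero absent in type $C$. This gives \eqref{split}, after using \eqref{zero} in type $D$ if $d\ge0$.

Suppose $d>k$. The letters of $[c+2,d]$ commute freely with $[-c,c]$, so the word becomes
\[
[c+1,l]\,[c+1,k]\,[c+2,d]\,[-c,c]\,E_{c+1}\wall .
\]
We claim that $[-c,c]E_{c+1}\wall\sim c\,c\,H_{c+1}0^z\wall$. In types $C$ and $D$ this follows from (R6) and (R8), together with Lemma \ref{commute}. In type $B$ we use (R4), (R1), (R2) and (R3):
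\[
1\,0\,\bar1\,2\,1\wall\approx1\,0\,2\,1\,\bar1\wall\sim1\,0\,2\,1\,1\wall\sim1\,0\,1\,2\,1\wall\sim1\,1\,0\,2\,1\wall\approx1\,1\,2\,0\,1\wall\sim1\,1\,2\,1\,0\wall .
\]
Moving $c\,c$ freely past $[c+2,d]$ gives $[c+1,l]H_k\,c\,H_d0^z\sim H_lH_kH_d0^z$. This proves (1).

For (2), part (1) and Lemma \ref{commute} give
\[
M(k_1,k_2)M(k_3,l)E_d\wall\sim M(k_1,k_2)M(l,d)E_{k_3}\wall\sim M(l,d)M(k_1,k_2)E_{k_3}\wall,
\]
and we apply (1) again.
\end{proof}

\subsection{Cores}

Let $\Lambda=c+\Z$ and $\Lambda'=\Lambda+\hf$. Consider sequences $\kappa=(k_1\ge\dots\ge k_{2r+1})$ of odd length in $o+\Z_{\ge0}$. In type $D$ we require that the last entry, and no other, be $-1$. Set
\[
N(\kappa)=M(k_1,k_2)M(k_3,k_4)\cdots M(k_{2r-1},k_{2r})\,E_{k_{2r+1}}.
\]
The factors $M$ are pairwise nested. In type $C$, appending two entries $o$ does not change this word. We identify such sequences and always take $\kappa$ to end in $o$.

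A \emph{core} is a word
\[
N=N(\nu,\kappa)=\Big(\prod_{k\in\nu}[-k,k]\Big)N(\kappa),
\]
where $\nu$ is a weakly decreasing list of nonnegative elements of $\Lambda'$. Letters in $\Lambda$ commute freely with letters in $\Lambda'$. Let $\lambda(N)$ be the partition with one part $2k+1$ for each entry $k\ge0$ of $\kappa$, and two parts $2k+1$ for each entry $k$ of $\nu$. Then $N\mapsto\lambda(N)$ is a bijection from the cores of length $n$ to the Jordan types of nilpotent elements of $\g$; see \cite[\S5.1]{CM} for the latter.

\begin{lem}\label{insert}
Let $N=N(\nu,\kappa)$ be a core, and let $k\ge0$ and $j>0$ lie in $\hf\Z$.
\begin{enumerate}
\item[(a)] $[-k,k]N\wall\sim N_1\wall$, where $N_1$ is the core whose partition has two more parts $2k+1$.
\item[(b)] If $j-1$ occurs in $\kappa$, then $jN\wall\sim N_1\wall$, where $N_1$ is obtained by raising the first such entry to $j$.
\item[(c)] If $j-1$ occurs in $\nu$, then $jN\wall\sim[1-j,j]^*N_1\wall$, where $N_1$ is obtained by deleting one such entry.
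\item[(d)] If $j-1$ occurs in neither, then $jN\wall\sim\bar\jmath\,N\wall$.
\end{enumerate}
The cost is $O(n)$ in (a)--(c). In (d) it is at most three times the number of letters $\pm j$ in $N$.
\end{lem}

\begin{proof}
In each part we move a bounded number of nested factors, at cost $O(n)$, without further comment.

(a) If $k\in\Lambda'$, add $k$ to $\nu$. Otherwise $[-k,k]=M(k,k)$. Suppose $k_{2i-1}>k>k_{2i}$ for some $i$. Then $M(k,k)$ is nested with all the other factors $M$, so we can bring $M(k,k)M(k_{2i-1},k_{2i})$ next to the factor $E$. Lemma \ref{exchange}(2) turns it into $M(k_{2i-1},k)M(k,k_{2i})$, as required. If there is no such $i$, then $M(k,k)$ is nested with every factor $M$. We already have the factors of $N_1$, unless $k<d:=k_{2r+1}$. In that case use $M(k,k)E_d\wall\sim M(d,k)E_k\wall$.

(b) Suppose first that $k_i=j-1$ for some odd $i$, and take the least such $i$. If $i<2r+1$, bring $M(k_i,k_{i+1})$ next to $j$ and form $M(j,k_{i+1})$, which is still nested with the other factors $M$. If $i=2r+1$, then $j$ commutes with every factor $M$, and $jE_{j-1}=E_j$. We are done unless $k_{i-1}=j-1$. In that case $k_{i-2}\ge j$. Bring $M(k_{i-2},j-1)$ and the new factor to the end, and interchange $j-1$ and $j$ by Lemma \ref{exchange}.

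Otherwise $j-1$ occurs only once, as $k_i$ with $i$ even. Then $j-1>k_{i+1}\ge o$, so the sign change of $j$ is free. Make $M(k_{i-1},k_i)$ the last factor $M$. Carry $j$ to the end, change its sign, and carry it freely back across $E$. Finally, $M(k_{i-1},j-1)\,\bar\jmath=M(k_{i-1},j)$.

(c) We have $jN\sim[1-j,j]N_1$. Both $[1-j,j]$ and its mirror are nested with every $[-k,k]$ for $k\in\Lambda'$. So it is enough to show that $[-j,j-1]\wall\sim[1-j,j]\wall$ for all positive $j\in\Lambda'$. Sign changes in $\Lambda'$ are free, which settles $j=\hf$. The case $j=1$ arises in type $C$ and follows from (R3). For $j>1$, induction gives
\begin{align*}
[-j,j-1]\wall&\approx(j-1)\,j\,[1-j,j-2]\wall\sim(j-1)\,j\,[2-j,j-1]\wall\\
&=(j-1)[2-j,j]\wall\sim[2-j,j]\,(j-1)\wall\approx[1-j,j]\wall .
\end{align*}
Each step of the induction adds at most $2$ to the cost.

(d) By Lemma \ref{commute}, both $j$ and $-j$ commute with every factor of $N$. Carry $j$ to the end, change its sign, and carry it back. In type $C$ we have $j\ne c$, since $o$ occurs in $\kappa$. So the sign change is free unless the type is $B$ and $j=1$. In that case $0$ does not occur in $\kappa$, so $N$ ends in $1$ and (R4) applies.
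\end{proof}

\subsection{Lowering the coordinates}

\begin{prop}\label{sweep}
Every word $x$ as in \eqref{generic} can be transformed into a core by relations of total cost $O(n^2)$, together with deformations that do not change the ideal.
\end{prop}

\begin{proof}
Call $t>0$ \emph{critical} if $2t\in x_i+x_{i'}+\Z$ for some $i\le i'$. The critical times form a discrete set, and each determines its pair $(i,i')$. At a noncritical time $t$ our word will be a product of nonempty \emph{moving segments}, followed by a core $N$, such that:
\begin{itemize}
\item each moving segment has top $x_i-t$, where $i$ is its \emph{label}, and the labels are distinct;
\item each moving segment has positive center, and this center is less than $\hf$ if the segment is \emph{long}, that is, has at least two letters.
\end{itemize}
At $t=0$ the moving segments are the single letters $x_i$, and $N$ is empty, with $\kappa=(o)$.

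Between critical times we lower all moving letters at unit speed. No root whose value is changing takes an integer value, so the ideal is constant. By \eqref{perturb} it is the same at the next critical time $t_0$. There we shall transform the word into $S_1^*\cdots S_r^*N_1$, where the $S_a$ are the new moving segments and $N_1$ is the new core. By \eqref{perturb} we may then raise the letters of the $S_a^*$ slightly, which advances the time beyond $t_0$.

To restore the original shape, observe that
\begin{equation}\label{flip}
SN\wall\approx S^*N\wall\qquad\text{if the letters of the segment $S$ are not in $\hf\Z$.}
\end{equation}
Indeed, these letters can be carried to the end, negated and brought back one at a time by free relations. At a noncritical time, moving segments with different labels, and their mirrors, commute freely. So \eqref{flip} replaces each $S_a^*$ by $S_a$.

It remains to describe the step at $t_0$. Let $(i,i')$ be its pair. Segments with other labels commute freely with everything and are mirrored by \eqref{flip}. If $i$ or $i'$ is no longer a label, the same applies to all moving segments. This leaves two cases.

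\emph{Case 1: $i\neq i'$.} Let $S$ and $S'$ be the two segments, with centers $p\ge p'>0$. Their letters and centers are not in $\hf\Z$, and the letters of $S$ and $S'^*$ are congruent modulo $\Z$. By \eqref{flip}, $SS'N\approx SS'^*N$. If $S$ and $S'^*$ commute by Lemma \ref{commute}, we pass to $S'^*SN\approx S'^*S^*N$.

If not, they are not nested, so their centers differ by $p+p'\ge1$. Hence $p>\hf$, and $S$ is a single letter. By Lemma \ref{commute} it exceeds the top of $S'^*$ by $1$. Thus $SS'^*$ is a segment, with center $\hf-p'$. We have $p'<\hf$: this is part of our hypothesis if $S'$ is long, and otherwise $p+p'=1$. So $SS'^*$ can replace $S$ and $S'$ as a moving segment, with the label of $S$. We mirror it by \eqref{flip}.

\emph{Case 2: $i=i'$.} The segment $S$ with label $i$ has its letters and its center in $\hf\Z$. So either $S=[-k,k]$, or $S$ is a single letter $j>0$. Apply Lemma \ref{insert}. In (a) and (b) the segment is absorbed by the core. In (c) it becomes $[1-j,j]$, whose center is less than $\hf$ just after $t_0$. In (d) it is unchanged.

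A center can reach $0$ only in Case 2, so the required properties persist. Once $t>\max x_i$, only the core is left.

We now add up the cost, distinguishing three kinds of steps.

First, a step may reduce the number of moving segments or turn a single letter into a long segment. There are at most $2n$ such steps, and each costs $O(n)$.

Second, two long segments may commute in Case 1. Then $p+p'$ lies in $\hf\Z\cap(0,1)$, so it equals $\hf$. Hence this happens at most once for each pair of long segments. Charge the cost to the one that was created later. The older segments that it meets were all present at its creation, so their lengths add up to at most $n$, and it is charged at most $2n$. At most $n$ long segments are ever created, since each uses up a single letter.

Third, a single moving letter $j=x_i-t$ may commute with a segment in Case 1, or pass the core as in Lemma \ref{insert}(d). The cost is at most $3$ for each letter $-j$ of the other moving segment, or each letter $\pm j$ of the core. Consider the number of letters of the word whose absolute value is less than $x_i-t$. Relations preserve the multiset of absolute values, and no absolute value decreases faster than $x_i-t$ does. So this number never increases. The letters just mentioned are counted before the step, but not after it. Therefore these steps cost at most $3n$ in total for each $i$.

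The total cost is $O(n^2)$.
\end{proof}

In types $B$ and $C$, Lemma \ref{dictionary} and Proposition \ref{sweep} join every ideal to some $I(N)$ by $O(n^2)$ moves. There are as many cores of length $n$ as there are orbits, so the $I(N)$ serve as normal forms.

In type $D$ we reach $I(N)$ or $\sigma I(N)$. If $\lambda(N)$ has only even parts, it corresponds to two orbits, and we take both ideals as normal forms. Otherwise $N$ ends in $M(k,l)E_{-1}$ with $k,l\ge0$. By \eqref{split}, it is equivalent at cost $O(n)$ to a word ending in $0$, whose ideal is fixed by $\sigma$. So $I(N)$ and $\sigma I(N)$ are joined by $O(n)$ moves, and one normal form is enough. Again there are no more normal forms than orbits. This completes the proof of Theorem \ref{thmA}.

\begin{exam}
In $B_3$, let $I$ have minimal roots $e_1-e_3$ and $e_2+e_3$. Take $x$ very close to $(1.7,\,0.8,\,0.4)$. At $t=0.1$ the last two letters merge into $[-0.3,\,0.7]$. At $t=0.25$ the first letter joins the mirror of this segment, giving $[-0.55,\,1.45]$. At $t=0.7$ the segment is $[-1,1]$ and is absorbed. The resulting core has $\kappa=(1,1,0)$ and partition $(3,3,1)$.
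\end{exam}

\section{Proof of Theorem \ref{thmB}}\label{sharp}

The relations (R5), (R6) and (R8) can be used only when $n\ge3$, $n\geq 4$ and $n\geq 6$ respectively. So the upper bounds in (1) follow from the previous section.

For (3), let $a=\frac13$ and $b=\frac43$. Take the words $b^pa^p$ and $(ba)^p$, padded to length $m$ with letters $\frac1{10}$. They are equivalent by Lemma \ref{commute}. The same number of roots exceed $1$ on both, while the numbers of positive roots equal to $1$ are $p^2$ and $p(p+1)/2$. So the dimensions of the two ideals differ by $p(p-1)/2$. Each move of Definition \ref{moves} changes the dimension by at most $5$, and (3) follows.

For the lower bounds in (1) we reduce to a small set of subspaces. Fix a nilpotent orbit $\orbit=G.e$ and an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h$ dominant. Let $\g=\bigoplus\g_i$ be the grading by $h$, let $Q\supset L$ be the connected subgroups with Lie algebras $\g_{\ge0}\supset\g_0$, and let $B_L=B\cap L$. We use the following standard facts \cite[Chapter 5]{Ca}: the centralizer of $e$ lies in $Q$, the set $Q.e=\orbit\cap\g_{\ge2}$ is open in $\g_{\ge2}$, and $L.e$ is open in $\g_2$.

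Let $\mathcal U$ be the set of $B_L$-stable subspaces of $\g_2$ that meet $L.e$. A \emph{move of rank $r$ in $\mathcal U$} is a pair $U\subsetneq U'$ with $P'.U=U'$, where $P'\supset B_L$ is a parabolic subgroup of $L$ of semisimple rank $r$. The construction in the next proof uses the decomposition from \cite[\S3]{DLP} and \cite[\S3]{PS}.

\begin{lem}\label{retract}
There is a map $I\mapsto U(I)$ from $\{I\in\ideals\mid\orbit_I=\orbit\}$ to $\mathcal U$ such that $U(U\oplus\g_{\ge3})=U$ for all $U\in\mathcal U$, and such that a move of rank $r$ is sent to an equality or to a move of rank at most $r$.
\end{lem}

\begin{proof}
Let $\pi:\orbit\to G/Q$ be the map $g.e\mapsto gQ$. The Schubert cells of $G/Q$ are the sets $Bw^{-1}Q/Q$, for the $w\in W$ with $w^{-1}B_Lw\subset B$. As $I\cap\orbit$ is irreducible, exactly one of these cells has a preimage that meets $I$ densely. For this $w$, put $U(I)=w.I\cap\g_2$. This subspace is $B_L$-stable. Also $w.I$ meets $Q.e$ and is $T$-stable, so $U(I)$ meets $L.e$. If $I=U\oplus\g_{\ge3}$, then $w=1$ and $U(I)=U$.

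Now let $P.J=I$, and let $v$ and $w$ be the elements attached to $J$ and $I$. Put
\[
F=v^{-1}Q.e,\qquad Y=Pv^{-1}Q/Q,\qquad R=P\cap v^{-1}Qv.
\]
Since $B.(J\cap F)$ is dense in $J$, the set $P.(J\cap F)$ is dense in $I$. It lies over $Y$, so $Bw^{-1}Q\subset Pv^{-1}Q$. Thus $w\in W_LvW_P$, where $W_L$ and $W_P$ are the Weyl groups of $L$ and $P$. Since $I$ is $P$-stable, the subspaces $v.I\cap\g_2$ and $U(I)$ are $L$-conjugate. Both are $B_L$-stable, so their stabilizers are conjugate standard parabolic subgroups of $L$. These are equal and self-normalizing, which gives $U(I)=v.I\cap\g_2$.

Next, $I\cap\pi^{-1}(Y)$ is the homogeneous bundle $P\times^R(I\cap F)$ over $Y$. Hence $R.(J\cap F)$ is dense in $I\cap F$, which is a nonempty open subset of $I\cap v^{-1}.\g_{\ge2}$. Apply $v$ and project to $\g_2$. The group $vRv^{-1}$ acts on $\g_{\ge2}/\g_{\ge3}$ through $P'=L\cap vPv^{-1}$, so $P'.U(J)$ is dense in $U(I)$. Here $P'$ contains $B_L$, and its semisimple rank is at most that of $P$. Since $P'/B_L$ is complete, $P'.U(J)$ is closed, and so it equals $U(I)$.
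\end{proof}

It is therefore enough to find orbits for which $\mathcal U$ is not connected by moves of small rank.

\subsection{Types $C_n$ with $n\ge4$ and $D_n$ with $n\ge6$}

Take the Jordan types $(2n-4,2,2)$ and $(2n-7,3,3,1)$. Then $h/2$ is the word
\[
(n-\tfrac52,\dots,\tfrac32,\hf,\hf,\hf)\qquad\text{or}\qquad(n-4,\dots,2,1,1,1,0,0).
\]
It ends in the left side of (R6) or (R8), and $I(h/2)=\g_{\ge2}$. In the notation of Lemma \ref{dictionary}, the simple roots of $L$ are the $\gamma_i$, and omitting $\Delta$ from $\g_2$ gives a subspace $U\in\mathcal U$. We claim that $U$ belongs to no move in $\mathcal U$ given by a proper parabolic subgroup of $L$. Since $L$ has semisimple rank $2$, respectively $4$, this gives the lower bound.

Let $\Sigma$ be a nonempty proper subset of the $\gamma_i$, with parabolic subgroup $P'\subset L$. Let $\Delta_\Sigma$ be the set of roots of $\Delta$ that occur in the linear span of $P'.U$. It suffices to show
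\begin{equation}\label{hull}
|\Delta_\Sigma|>\dim P'/B_L,
\end{equation}
for then $U$ is not $P'$-stable and $P'.U$ is not a linear subspace. Note that $\beta\in\Delta$ occurs in the span whenever $\beta+\gamma$ does for some $\gamma\in\Sigma$.

In type $C$ we get $\Delta_{\{\gamma_1\}}\supset\{e_1-e_2,\,e_3+e_4\}$ and $\Delta_{\{\gamma_2\}}\supset\{e_3+e_4,\,2e_4\}$, which proves \eqref{hull}.

In type $D$, call the roots of $\Delta$ by the names $\beta_1,\dots,\beta_5$, in the order of the table. The roots $\gamma_1,\gamma_2,\gamma_3,\gamma_4$ contribute, respectively,
\[
\{\beta_1,\beta_2\},\qquad\{\beta_4,\beta_5\},\qquad\{\beta_2,\beta_5\},\qquad\{\beta_2,\beta_4\}.
\]
Moreover $\beta_3+\gamma_2=\beta_2$, so $\beta_3\in\Delta_\Sigma$ if $\Sigma$ contains $\gamma_2$ and some other root. If $\Sigma\supset\{\gamma_1,\gamma_2\}$, then $|\Delta_\Sigma|=5$ and $\dim P'/B_L\le4$. Otherwise $\dim P'/B_L=|\Sigma|$, and the list shows that $|\Delta_\Sigma|\ge|\Sigma|+1$.

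\subsection{Type $B_n$ with $n\ge3$}\label{typeB}

Take the Jordan type $(3,3,1^{2n-5})$, so that $h/2=(1,1,0,\dots,0)$. For $n=3$ this is the orbit in Fang's example. The space $\g_2$ consists of pairs $(v_1,v_2)$ of vectors in an orthogonal space, where $v_i$ involves the roots $e_i$ and $e_i\pm e_j$ for $j\ge3$. By Witt's theorem, the open $L$-orbit is the set where the Gram determinant is nonzero. Let $U_0$ be the subspace where $v_1$ is arbitrary and $v_2\in\g_{e_2+e_3}$. The Gram determinant on $U_0$ is $-(v_1,v_2)^2$, so $U_0\in\mathcal U$.

If moves of rank one joined $\g_2$ to $U_0$, one of them would have the form $U\subset U'=U\oplus\g_{e_2}$. Let $\gamma$ be its simple root. Since $U'$ is stable under the parabolic subgroup and $U$ is not, $e_2$ is the lowest root of a nontrivial $\gamma$-string. So $\langle e_2,\gamma^\vee\rangle<0$, which forces $\gamma=e_1-e_2$. Now $e_2$ is minimal in $U'$, so no $e_2-e_j$ occurs in $U'$. By $s_\gamma$-stability, no $e_1-e_j$ occurs either. Then $v_1$ and $v_2$ lie in a subspace on which the form has rank one. The Gram determinant vanishes on $U'$, contradicting $U'\in\mathcal U$.

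\subsection{Types $B_2$, $D_4$ and $D_5$}

We show that basic moves are not transitive in these types. For an ideal $I$ with $\orbit_I=\orbit$, let $X_I=\{gB\mid g^{-1}.e\in I\}$. If $J\subset I$ is a basic move with simple root $\gamma$, then $X_I$ is a union of fibers of $G/B\to G/P_{\{\gamma\}}$. On each such fiber, $X_J$ is cut out by a section of a line bundle of degree one, so it is a point or the whole fiber. Hence $X_I$ and $X_J$ have the same number of connected components (compare \cite[\S2]{DLP}).

For $I=\g_{\ge2}$, the variety $X_I=Q/B$ is connected. So it suffices to find $U\in\mathcal U$ such that $X_J$ is disconnected for $J=U\oplus\g_{\ge3}$. In $B_2$, take the Jordan type $(3,1,1)$ and $U=\g_{e_1}\oplus\g_{e_1+e_2}$. Then $X_J$ consists of the two isotropic lines in $\C^3$ orthogonal to a non-isotropic vector. In $D_n$, take the Jordan type $(3,3,1^{2n-6})$ and define $U=U_0$ as in \S\ref{typeB}. Then $X_J$ maps onto the set of the two isotropic lines in the plane spanned by the components $v_1,v_2$ of $e$.

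In type $D$ every move of rank one is basic, so this finishes (1). The $B_3$-, $C_4$- and $D_6$-moves cannot be dropped, by (1). None of them exists in $B_2=C_2$ or in $D_4$, so the $B_2$- and $D_4$-moves cannot be dropped either. This proves (2).

\section{Two applications}\label{applications}

\subsection{The Jordan type of an ideal}

In type $A$, the Jordan type of $\orbit_I$ is computed by Gerstenhaber's algorithm \cite{Ge}, which is reproved in \cite{FS} using basic moves. Proposition \ref{sweep} gives a counterpart in the other classical types. To run it, one only needs to record the moving segments and the lists $\nu$ and $\kappa$.

\begin{cor}
In types $B$, $C$ and $D$, let $N$ be the core obtained from an ideal $I$ by Proposition \ref{sweep}. Then $\orbit_I$ has Jordan type $\lambda(N)$.
\end{cor}

\begin{proof}
For a Jordan type $\lambda$ with core $N$, let $\phi(\lambda)$ be the Jordan type of $\orbit_{I(N)}$. The letters of $N$ and their negatives, with one more zero in type $B$, are the halves of the eigenvalues of $h$ for an orbit of type $\lambda$. So $I(N)$ lies in the ideal $\g_{\ge2}$ of such an orbit, and $\phi(\lambda)\le\lambda$ in the dominance order. The map $\phi$ is surjective, since every orbit belongs to a normal form. A permutation $\phi$ of a finite poset with $\phi(\lambda)\le\lambda$ for all $\lambda$ is the identity.
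\end{proof}

\subsection{Subspaces of $\g_2$}

The set $\mathcal U$ of Section \ref{sharp} indexes the smooth varieties from which Springer fibers \cite{DLP} and nilpotent Hessenberg varieties \cite{PS} are assembled. Apply Theorem \ref{thmA} to the ideals $U\oplus\g_{\ge3}$, and then apply Lemma \ref{retract} to the resulting sequence. This gives transitivity inside $\mathcal U$.

\begin{cor}
For every nilpotent orbit in a classical Lie algebra, any two members of $\mathcal U$ are joined by $O(n^2)$ moves in $\mathcal U$. These can be taken of rank one in type $A$, of rank at most two in types $B$ and $C$, and of rank at most four in type $D$.
\end{cor}

By Section \ref{sharp}, these ranks cannot be lowered in general.

\end{document}
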